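# A short proof of categoricity transfer for deconstructible classes of modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trlifaj proved that a deconstructible class of modules is categorical in one big cardinal if and only if it is categorical in a tail of cardinals. Šaroch and Trlifaj obtained the explicit threshold $(2^\kappa)^+$ for $\kappa^+$-deconstructible classes. We give a short, self-contained proof of both results. It uses one chain of length $\kappa^+$ and needs neither the Hill Lemma nor the Kaplansky–Walker decomposition theorem. It also shows that categoricity transfers upward from every cardinal above $\kappa$.

## 1. Introduction

Throughout, $R$ is a ring, modules are right $R$-modules, and $\kappa\ge |R|+\aleph_0$ is a cardinal. A module is *small* if it has cardinality at most $\kappa$, or equivalently if it is $\le\kappa$-presented.

A *transfinite extension* of modules from a class $\mathcal S$ is the union of a continuous well-ordered chain that starts at $0$ and whose successive quotients are isomorphic to members of $\mathcal S$. The class of these modules is denoted $\operatorname{Filt}(\mathcal S)$.

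A class $\mathcal D$ is *$\kappa^+$-deconstructible* if $\mathcal D=\operatorname{Filt}(\mathcal S)$ for a set $\mathcal S$ of small modules, and *deconstructible* if this holds for some $\kappa$. By refining chains, one sees that such a class is closed under transfinite extensions, and hence under direct sums. A class is *categorical in $\lambda$* if it has exactly one member of cardinality $\lambda$ up to isomorphism.

**Theorem.** *Let $\mathcal D$ be a $\kappa^+$-deconstructible class that is categorical in some cardinal $\lambda>\kappa$. Then $\mathcal D$ is categorical in $\mu$ in each of the following cases:*

- **(a)** $\mu\ge\lambda$;
- **(b)** $\mu>2^\kappa$;
- **(c)** $\mu>\kappa$, *provided $\mathcal D$ contains a nonzero finitely generated module.*

### Previous results

Trlifaj [T, Theorems 2.10 and 2.11] proved that, for deconstructible classes, categoricity in a big cardinal is equivalent to categoricity in a tail. His threshold for "big" depends only on $R$ and $\kappa$, but is not explicit. He also proved Shelah's Categoricity Conjecture for the abstract elementary classes (AECs) of roots of Ext, with threshold the successor of the Löwenheim–Skolem number [T, Theorem 1.2 and Remark 2].

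The best general result I know is due to Šaroch and Trlifaj [ŠT, Theorem 4.1]: a $\kappa^+$-deconstructible class that is categorical in one cardinal $\ge(2^\kappa)^+$ is categorical in all of them.

Part (b) contains that theorem, and therefore both forms of Trlifaj's theorem. Part (c) gives the result on roots of Ext (Section 3).

There are related results in other settings. Zhang [Z] treats the classes $\operatorname{Add}(M)$, starting from Walker's theorem. The preprint [O] announces eventual categoricity for all AECs; a deconstructible class need not be an AEC.

### What is new

The main contribution is the proof. Both earlier proofs split into cases according to whether certain modules $M$ are *strong splitters*, meaning that $\operatorname{Ext}^1_R(M,M^{(I)})=0$ for all sets $I$. Both use the Hill Lemma. The proof in [ŠT] also uses:

- Walker's theorem on summands of direct sums;
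- a back-and-forth argument combining that theorem with the Hill Lemma;
- the chain construction of [T, Theorem 2.12] for regular cardinals;
- a second chain construction, of length $(2^\kappa)^{++}$.

Step 2 below replaces all of this.

The difficulty is that categoricity in $\lambda$ does not identify the terms of a chain of smaller modules. In [ŠT], decomposition theory is used to find a summand of the form $Q^{(\kappa)}$ in such a term. We instead insert a copy of a fixed module $Q$ whenever the chain admits no nonsplit extension. With the right choice of $Q$, these copies split off automatically.

The statement also improves slightly. Part (a) follows from [ŠT] when $\lambda>2^\kappa$, and can be extracted from [T] when $\lambda$ is regular or equals $2^\kappa$. It appears to be new for singular $\lambda<2^\kappa$. I have not seen (c) stated in this generality.

The other ingredients are known, and we prove them in full. Versions of Steps 1 and 3 and the use of Eilenberg's swindle appear in [T] and [ŠT]. Those papers also use the standard device of comparing a chain with a direct decomposition. The grouping argument for (a) appears in [Z]. Step 2 is in the spirit of the Faith–Walker theorem [FW], and (c) is in the spirit of Bass's work on big projective modules [B].

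## 2. Proof of the theorem

Let $\mathcal C$ be the class of nonzero small modules in $\mathcal D$. Then $\mathcal C\neq\emptyset$ and $\mathcal D=\operatorname{Filt}(\mathcal C)$. A direct sum of $\nu\ge\kappa$ members of $\mathcal C$ lies in $\mathcal D$ and has cardinality $\nu$.

Write $A\mid B$ if $A$ is isomorphic to a direct summand of $B$. Call a module $X$ *Ext-injective* if $\operatorname{Ext}^1_R(C,X)=0$ for all $C\in\mathcal C$. This means that every inclusion $X\subseteq Y$ with $Y/X\in\mathcal C$ splits. The property passes to direct summands and to finite direct sums.

We use two elementary facts.

- If each successor step of a continuous chain splits, then the union is the direct sum of the first term and the chosen complements.
- For any function $f:\kappa^+\to\kappa^+$, the nonzero limit ordinals closed under $f$ form a closed unbounded subset of $\kappa^+$.

### Step 1. For all $A,B\in\mathcal C$, we have $A\mid B^{(\kappa)}$.

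By categoricity, $A^{(\lambda)}\cong B^{(\lambda)}$, so $A$ embeds in $B^{(\lambda)}$ as a direct summand. The image is small, so it lies in the sum of $\kappa$ of the coordinates, and it is a direct summand there too.

### Step 2. Every member of $\mathcal C$ is Ext-injective.

Choose $Q\in\mathcal C$, taking it to be Ext-injective if $\mathcal C$ has an Ext-injective member. Build a continuous chain $(N_\alpha)_{\alpha<\kappa^+}$ in $\mathcal C$, starting from $N_0=Q$, as follows.

- If $N_\alpha$ is Ext-injective, let $N_{\alpha+1}=N_\alpha\oplus Q$.
- Otherwise, choose a nonsplit inclusion $N_\alpha\subseteq N_{\alpha+1}$ with quotient in $\mathcal C$.

Since $\mathcal D$ is closed under transfinite extensions, $N_\beta$ and $N_\beta/N_\alpha$ belong to $\mathcal C$ for all $\alpha<\beta<\kappa^+$. The union $N$ belongs to $\mathcal D$ and has cardinality $\kappa^+\le\lambda$. Categoricity gives $N\oplus Q^{(\lambda)}\cong Q^{(\lambda)}$. We may therefore regard $N$ as a submodule of $F=Q^{(\lambda)}$, with a retraction $\pi:F\to N$.

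Let $F_\alpha$ be the smallest sum of coordinates of $F$ containing $N_\alpha$. The $F_\alpha$ form a continuous chain of small modules. Since $\kappa^+$ is regular, we can choose $f(\alpha)<\kappa^+$ with $\pi(F_\alpha)\subseteq N_{f(\alpha)}$. Let $E\subseteq\kappa^+$ be the closed unbounded set of nonzero limit ordinals closed under $f$. For $\delta\in E$, continuity gives
$$\pi(F_\delta)\subseteq N_\delta\subseteq F_\delta .$$
So the coordinate projection $F\to F_\delta$, followed by $\pi$, retracts $F$ onto $N_\delta$. In particular, $N_\delta\subseteq N_{\delta+1}$ splits.

By the construction, $N_\delta$ must be Ext-injective for every $\delta\in E$. Hence $Q$ is Ext-injective, by its choice, and so is $N_{\delta+1}=N_\delta\oplus Q$.

Let $(\delta_i)_{i<\kappa^+}$ be the increasing enumeration of $E$, which is continuous. The Ext-injective module $N_{\delta_i}\oplus Q$ is a term of the chain, so it is a direct summand of every later term. Thus
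$$N_{\delta_{i+1}}=N_{\delta_i}\oplus Q\oplus X_i$$
for some $X_i$. It follows that
$$N_{\delta_\kappa}\cong N_{\delta_0}\oplus\bigoplus_{i<\kappa}(Q\oplus X_i).$$
Since $N_{\delta_\kappa}$ is Ext-injective, so is its summand $Q^{(\kappa)}$. By Step 1, so is every member of $\mathcal C$.

### Step 3. Every member of $\mathcal D$ is a direct sum of members of $\mathcal C$.

First, any direct sum $S$ of members of $\mathcal C$ is Ext-injective. To see this, write $C\in\mathcal C$ as $P/K$ with $P$ small and free. A homomorphism $K\to S$ has its image in a subsum of at most $\kappa$ terms. That subsum is zero or lies in $\mathcal C$, so by Step 2 the homomorphism extends to $P$. Hence $\operatorname{Ext}^1_R(C,S)=0$.

Now take a continuous chain starting at $0$ with successive quotients in $\mathcal C$. By transfinite induction, each term is the direct sum of the complements chosen at earlier steps. It is therefore Ext-injective, and the next step splits too. This proves the claim.

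### Step 4. Counting.

Let $\mu$ be as in (a), (b) or (c), and let $D\in\mathcal D$ have cardinality $\mu$. By Step 3,
$$D=\bigoplus_{i\in I}C_i\qquad\text{with } C_i\in\mathcal C,$$
and $|I|=\mu$ because $\mu>\kappa$. Fix $M\in\mathcal C$ independently of $D$, finitely generated in case (c). The module $G=M^{(\mu)}$ lies in $\mathcal D$ and has cardinality $\mu$. We show that $D\cong G$.

**(a)** Partition $I$ into $\mu$ blocks of size $\lambda$. By categoricity, the sum over each block is isomorphic to $M^{(\lambda)}$. Hence $D\cong G$.

**(b)** Label each $i\in I$ by the isomorphism type of $C_i$. Small modules are quotients of $R^{(\kappa)}$, so there are at most $2^\kappa<\mu$ labels. The labels used fewer than $\kappa$ times therefore account for fewer than $\mu$ indices. Partition the remaining indices into $\mu$ blocks of size $\kappa$, each with a constant label.

By Step 1, $M$ is a summand of the sum over each block, so $G\mid D$. Step 1 also gives $C_i\mid M^{(\kappa)}$ for every $i$, so $D\mid G$. Write $D\cong G\oplus Y$ and $G\cong D\oplus Z$. Eilenberg's swindle gives
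$$G\cong G^{(\omega)}\cong D^{(\omega)}\oplus Z^{(\omega)}\cong D\oplus G\cong G\oplus G\oplus Y\cong G\oplus Y\cong D .$$

**(c)** Argue as in (b), with different labels. Since $M$ is finitely generated, Step 1 gives $M\mid C_i^{\,n}$ for some finite $n$ depending on $i$. Thus
$$1_M=h_1+\dots+h_n,$$
where each $h_k\in\operatorname{End}(M)$ factors through $C_i$. Label $i$ by one such tuple $(h_1,\dots,h_n)$. Since $|\operatorname{End}(M)|\le\kappa$, there are at most $\kappa<\mu$ labels.

In a block with label $(h_1,\dots,h_n)$, choose distinct indices $i_1,\dots,i_n$ and factor $h_k$ through $C_{i_k}$. Then $1_M$ factors through $C_{i_1}\oplus\dots\oplus C_{i_n}$. So $M$ is again a summand of the sum over each block, and the rest of (b) applies unchanged. $\qquad\blacksquare$

## 3. Two consequences

For a class of modules $\mathcal B$, let
$$\mathcal A=\{A:\operatorname{Ext}^n_R(A,B)=0\text{ for all }n\ge1\text{ and }B\in\mathcal B\}.$$
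Write $A\preceq A'$ if $A\subseteq A'$ and $A,\ A',\ A'/A\in\mathcal A$. When $(\mathcal A,\preceq)$ is an AEC, it is called an *AEC of roots of Ext* [BET].

We recover Trlifaj's strong form of Shelah's conjecture for these classes, without the structure theory of perfect rings used in [T].

**Corollary 1** (Trlifaj). *Let $(\mathcal A,\preceq)$ be an AEC of roots of Ext with Löwenheim–Skolem number $\kappa\ge|R|+\aleph_0$. If $\mathcal A$ is categorical in some $\lambda\ge\kappa$, then it is categorical in every $\mu>\kappa$.*

*Proof.* We recall why $\mathcal A$ is $\kappa^+$-deconstructible, a fact due to [BET]. It is closed under extensions by the long exact sequence for Ext, and then under transfinite extensions by the union axiom for AECs. By the AEC axioms, each $A\in\mathcal A$ with $|A|>\kappa$ is the union of a continuous $\preceq$-chain of modules of smaller cardinality, which we may start at $0$. The successive quotients lie in $\mathcal A$. By induction on $|A|$, every $A\in\mathcal A$ is a transfinite extension of small members of $\mathcal A$.

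Since $0\ne R\in\mathcal A$, part (c) applies when $\lambda>\kappa$. The proof of (c) also works when $\lambda=\kappa$, because the strict inequality was needed only in Step 2. Here Step 1 with $B=R$ shows that every member of $\mathcal C$ is projective, so the conclusion of Step 2 is immediate. $\blacksquare$

The next corollary removes the regularity assumption from [T, Theorem 2.12]. It answers Question 1 of [T] negatively, except for the boundary case $\lambda=\kappa$, which we do not settle.

**Corollary 2.** *Suppose a deconstructible class $\mathcal D$ contains a module $M$ that is not a strong splitter. Then $\mathcal D$ is not categorical in any $\lambda>\kappa$, where $\kappa=|M|+|R|+\aleph_0$.*

*Proof.* Otherwise the $\kappa^+$-deconstructible subclass $\operatorname{Filt}(\{M\})$, which contains $M^{(\lambda)}$, would be categorical in $\lambda$. The first paragraph of Step 3, applied to this subclass, would give $\operatorname{Ext}^1_R(M,M^{(I)})=0$ for every set $I$. $\blacksquare$
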